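\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\st}[1]{{\mathsf{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Inequivalence of skew Hadamard difference sets]{Inequivalence of the Paley, Ding--Yuan and Ree--Tits skew Hadamard difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Difference set, Gauss sum, multiplier, Ree--Tits slice spread, skew Hadamard difference set, transfer matrix}

\begin{abstract}
Ding, Wang and Xiang obtained two skew Hadamard difference sets in $\Ff_{3^m}$, $m$ odd, from the Ree--Tits slice symplectic spreads. They conjectured that for $m>7$ these two sets, the Paley set and the two Ding--Yuan sets are pairwise inequivalent. We prove this conjecture. We also show that the multiplier group of each Ree--Tits set is the Galois group of the field, and that the same holds for the Ding--Yuan sets when $m\ge19$.
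\end{abstract}
\maketitle

\section{Introduction}

A subset $D$ of a finite abelian group is a \emph{difference set} if all nonzero elements occur equally often as differences of two elements of $D$. It is \emph{skew Hadamard} if $D$, $-D$ and $\{0\}$ partition the group. Two difference sets are \emph{equivalent} if a group automorphism maps one to a translate of the other. The automorphisms mapping $D$ to a translate of itself form its \emph{multiplier group}.

Let $m=2h+1$, $q=3^m$, $\alpha=3^{h+1}$ and $u=\pm1$. The Paley difference set $P$ consists of the nonzero squares of $\Ff_q$. The sets
$$DY(u)=\{y^5-uy^3-y\mid y\in P\},\qquad RT(u)=\{y^{2\alpha+3}+uy^\alpha-y\mid y\in P\}$$
are images of $P$ under odd permutation polynomials. They are skew Hadamard difference sets in $(\Ff_q,+)$, by Ding and Yuan \cite{DY} and by Ding, Wang and Xiang \cite[Theorem 3.3]{DWX} respectively. Both constructions allow any nonzero parameter, but every resulting set is equivalent to one of these four \cite[Section 4]{DWX}.

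The five sets are all equivalent for $m=3$. For $m=5,7$ they were separated by computer in \cite{DWX}, and Conjecture 4.3 of that paper asserts that they are pairwise inequivalent for all odd $m>7$. Ding, Pott and Wang \cite{DPW} later added two sets coming from Dickson polynomials of order $7$ and extended the conjecture to them, again on the evidence of $m=5,7$. The $p$-ranks of Cayley graphs have been used to separate individual examples of this kind \cite{WQWX}. Inequivalence has been proved for infinite families by Muzychuk \cite{Mu}, for his own sets, and by Momihara \cite{Mo}, for the cyclotomic sets of Feng and Xiang \cite{FX}. Both proofs use a large multiplier group. We know of no earlier proof that two of the five sets above are inequivalent for infinitely many $m$.

In this paper we prove the conjecture of \cite{DWX}. Write $\phi$ for the map $x\mapsto x^3$.

\begin{thm}\label{main}
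Let $m\ge9$ be odd.
\begin{enumerate}
\item The difference sets $P$, $DY(1)$, $DY(-1)$, $RT(1)$ and $RT(-1)$ are pairwise inequivalent.
\item The multiplier group of $RT(\pm1)$ is $\langle\phi\rangle$. If $m\ge19$, so is that of $DY(\pm1)$.
\end{enumerate}
\end{thm}

With the computations in \cite{DWX}, it follows that the five sets are pairwise inequivalent exactly when $m\ge5$. By (2), $RT(\pm1)$ is also inequivalent to every set invariant under a nontrivial subgroup of $\Ff_q^*$. We do not treat the two sets of \cite{DPW}, and we do not determine the multipliers of $DY(\pm1)$ for $m\le17$.

The idea is to reduce the signs of the character values modulo $3$ and keep the terms of highest degree. This gives a form of degree $m$ in the conjugates of $x$, from which the conjugates themselves can be largely recovered. To find the form for $RT(u)$ we refine the Gauss sum argument of \cite{DWX}, so we recall the facts needed.

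Let $\psi(x)=\xi_3^{\Tr(x)}$ be the canonical additive character, $\chi$ the quadratic character, and $g(\cdot)$ the Gauss sum. Let $\omega$ be the Teichm\"uller character belonging to a prime $\mathfrak P$ of $\mathbb Z[\xi_{q-1},\xi_3]$ over $3$, and put $\pi=\xi_3-1$. For $0\le b\le q-1$, let $s(b)$ be the sum of the ternary digits of $b$, and let $\rho(b)$ be the product of their factorials.

\begin{thm}[Stickelberger; see {\cite[Section 11.2]{BEW}}]\label{stick}
For $0<b<q-1$ we have $g(\omega^{-b})\equiv-\pi^{s(b)}/\rho(b)\pmod{\mathfrak P^{s(b)+1}}$.
\end{thm}

Section 2 introduces our invariants, and Section 3 computes the forms attached to the five sets. Section 4 deals with the Ree--Tits sets, and Section 5 completes the proof of Theorem \ref{main}. Section 6 gives consequences for designs and for twin prime power difference sets. Two transfer matrix calculations are deferred to the Appendix.

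\section{Leading forms of skew Hadamard difference sets}

From now on $m\ge9$, $K=\Ff_q$, and subscripts of coordinates are taken modulo $m$. Put $x_i=x^{3^i}$, and let $\Gamma$ be the group of additive bijections of $\Ff_q$. For $L\in\Gamma$ we have
\begin{equation}\label{conj}
x_i\circ L=\sum_kL_{ik}x_k,\qquad L_{i+1,k+1}=L_{ik}^3 .
\end{equation}
Thus $\Gamma$ acts on $V=K^m$ by matrices of determinant $\pm1$, and $\phi$ is a cyclic shift. The element $1\in\Ff_q$ becomes the all-one vector $\one$, and $\Tr=\sum x_i$. The adjoint of $L$ for the trace form is $L^T$.

The nontrivial character values of a skew Hadamard difference set $D\subset\Ff_q$ are $(-1\pm\sqrt{-q})/2$. We may therefore define $F_D:\Ff_q\to\{0,\pm1\}=\Ff_3$ by
$$\sum_{y\in D}\bigl(\psi(xy)-\psi(-xy)\bigr)=g(\chi)F_D(x).$$
No quotient of two such character values is a primitive cube root of unity. Hence $MD=D'+c$ with $M\in\Gamma$ forces $c=0$, and then $F_{D'}=F_D\circ M^T$.

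We shall see that, for our five sets, $F_D$ is given by a homogeneous polynomial of degree $m$ in the $x_i$. Its image in
$$R=K[x_0,\dots,x_{m-1}]/(x_0^3,\dots,x_{m-1}^3)$$
is the \emph{leading form} of $D$. It is well defined, because the relations $x_i^3=x_{i+1}$ lower the degree. Call $G,G'\in R$ \emph{equivalent} if $G'=\pm G\circ L$ for some $L\in\Gamma$, and let $\Aut(G)=\{L\in\Gamma\mid G\circ L=\pm G\}$. Equivalent sets have equivalent leading forms. Each of our sets is fixed by $\phi$ and not by $-1$. So its multiplier group is $\langle\phi\rangle$ as soon as its leading form satisfies $\Aut(G)=\{\pm\phi^j\}$.

Let $\int f$ be the coefficient of $\prod x_i^2$ in $f\in R$. For $G$ of degree $m$, a linear form $\ell=\sum\ell_ix_i$ and $v\in V$, put $\partial_v=\sum v_i\partial_i$ and
$$\Theta_G(\ell,v)=\int\ell^2\bigl((\partial_vG)^2-G\,\partial_v^2G\bigr).$$
This is quadratic in $\ell$ and in $v$. Since $\int f\circ L=(\det L)^2\int f$, we have
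\begin{equation}\label{cov}
\Theta_{\pm G\circ L}(\ell\circ L,v)=\Theta_G(\ell,Lv).
\end{equation}
We use two objects derived from $\Theta_G$.

First, let $Z(\ell)$ be the space of linear forms $\ell'$ that are orthogonal to $\ell$ for all the quadratic forms $\Theta_G(\cdot,v)$.

Second, suppose that $G$ is fixed by $\phi$. For $0\le d,k\le h$, let $\tau(d,k)$ be the sum over $j$ of the coefficients of $v_0v_d\ell_j\ell_{j+k}$ in $\Theta_G$. If we view $\Theta_G$ as a linear map on symmetric tensors, $\tau$ is the matrix of its restriction to the $\phi$-invariant tensors. So the rank of $\tau$ is preserved by any equivalence that normalizes $\langle\phi\rangle$.

For the Paley set $F_P=\chi$. The leading form is $N=\prod x_i$, and $\Theta_N=\sum\ell_i^2v_i^2$. Here $\tau$ has rank $1$, and $\dim Z(\ell)$ is the number of zero coordinates of $\ell$. Hence $\Aut(N)$ permutes the lines $Kx_i$, and so it consists of the maps $x\mapsto cx^{3^j}$, $c\ne0$.

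Let $f\mapsto\hat f$ be the linear map of $R$ that acts in each variable by $1\mapsto-x_i^2$, $x_i\mapsto x_i$, $x_i^2\mapsto1$.

\begin{lemma}\label{four}
Identify vectors and linear forms through their coordinates. Then $\Theta_{\hat G}(\ell,v)=\Theta_G(v,\ell)$.
\end{lemma}

\begin{proof}
Integration by parts gives $\int\ell^2\partial_v^2(G^2)=2\ell(v)^2\int G^2$. Therefore
$$\Theta_G(\ell,v)=\ell(v)^2\int G^2+\int(\ell^2G)(\partial_v^2G).$$
On monomials one checks that $\widehat{x_if}=\partial_i\hat f$, that $\widehat{\partial_if}=-x_i\hat f$, and that $\int\hat f\hat f'=(-1)^{m+\deg f}\int ff'$. The lemma follows.
\end{proof}

\section{The leading forms of the Ding--Yuan and Ree--Tits sets}

We identify a monomial $\prod x_i^{n_i}$ with the cyclic word $n_0n_1\cdots n_{m-1}$. A matrix $W(s)=W_0+W_1s+W_2s^2$ is specified by the images of the basis vectors, which we call \emph{states}. It defines the element
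$$\langle W\rangle=\tr W(x_0)W(x_1)\cdots W(x_{m-1})\in R,$$
a weighted sum over the closed walks of length $m$.

\begin{prop}\label{formDY}
Up to sign, the leading form of $DY(u)$ is $G_u=\langle W\rangle-N$, where
$$W:\quad \st o\mapsto s\,\st o+us^2\st b,\qquad \st b\mapsto\st o+s^2\st c,\qquad \st c\mapsto u\,\st a,\qquad \st a\mapsto\st o+us\,\st a .$$
Equivalently, $N$ has coefficient $u$ in $G_u$. The other words of $G_u$ are the cyclic concatenations of the blocks $1$, $20$ and $2201^k0$ $(k\ge0)$, and these blocks have weights $1$, $u$ and $u^k$.
\end{prop}

\begin{proof}
The polynomial $y^{10}-uy^6-y^2$ takes each value in $DY(u)$ twice and the value $0$ once. So $g(\chi)F_{DY(u)}(x)$, for $x\neq0$, is the Gauss sum of the quadratic form
$$\Tr\bigl(x(y^{10}-uy^6-y^2)\bigr)=\sum_ix_i(y_iy_{i+2}-uy_{i+1}^2-y_i^2).$$
Diagonalizing the form shows that $F_{DY(u)}=\pm\det J$, with a constant sign. Here $J_{ii}=x_i+ux_{i-1}$, $J_{i,i+2}=J_{i+2,i}=x_i$, and the other entries are $0$.

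In $\det J$ the two $m$-cycles contribute $2N$. In every other term the rows are covered as follows: row $i$ by $x_i$, or row $i+1$ by $ux_i$, or rows $i$ and $i+2$ together by $-x_i^2$. Take the variables in order. Before $x_i$, record the set of $j\in\{0,1\}$ for which row $i+j$ is already covered. Modulo cubes, the transitions are
\begin{gather*}
\emptyset\mapsto s\,\emptyset+us^2\{0\}-s^2\{1\},\qquad\{0\}\mapsto\emptyset+us\{0\},\\
\{1\}\mapsto s\{0\}-s^2\{0,1\},\qquad\{0,1\}\mapsto\{0\}.
\end{gather*}
The only closed walk avoiding $\emptyset$ gives $uN$. Among the walks from $\emptyset$ to $\emptyset$, the word $21^k0$ with $k\ge1$ arises twice, with weights $u^{k+1}$ and $-u^{k-1}$, and these cancel. The three stated blocks remain. The coefficient of $N$ is $2+u+1=u$.
\end{proof}

Whenever we discuss $RT(u)$, we renumber the coordinates so that $x_i=x^{\alpha^i}$. This is possible because $\alpha^2\equiv3\pmod{q-1}$. The cyclic shift still generates $\langle\phi\rangle$.

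\begin{prop}\label{formRT}
The leading form of $RT(u)$ is $H_u=\langle W\rangle$, where
$$W:\quad\st n\mapsto s^2\st o-s\,\st n,\qquad\st o\mapsto-u\,\st n+us\,\st o-s^2\st p,\qquad\st p\mapsto u\,\st o+s\,\st p .$$
Moreover $H_{-1}=-\hat H_1$.
\end{prop}

\begin{proof}
As in \cite{DWX}, the substitution $y\mapsto y^\alpha$ gives
$$g(\chi)F_{RT(u)}(x)=\sum_{y\ne0}\chi(y)\psi(Ay^{\alpha+2}+By),\qquad A=x,\quad B=ux-x^\alpha .$$
For all $y\in\Ff_q$ we have $\psi(y)=\sum_{b=0}^{q-1}\gamma_b\,\omega(y)^b$, with $0^0=1$. Here $\gamma_0=1$, $\gamma_{q-1}=-q/(q-1)$, and $\gamma_b=g(\omega^{-b})/(q-1)$ otherwise. Expanding, we get a sum over the pairs $(b,c)$ with $b(\alpha+2)+c\equiv(q-1)/2\pmod{q-1}$. We shall see that $s(b)+s(c)\ge m$ for these pairs, as was shown in \cite[Theorem 6.1]{DWX}. Theorem \ref{stick} then gives
\begin{equation}\label{equal}
F_{RT(u)}=\sum_{s(b)+s(c)=m}\frac{A^bB^c}{\rho(b)\rho(c)} .
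\end{equation}
Our task is to find the cases of equality.

Let $b_i$ and $c_i$ be the digits of $b$ and $c$ at the place $\alpha^i$. The congruence holds if and only if there are integer carries $e_i$, necessarily unique, with
$$2b_i+b_{i-1}+c_i+e_{i-2}=1+3e_i$$
(cf.\ \cite[Theorem 4.1]{HH}). Looking at the least carry shows that all $e_i\ge0$. With $d_i=e_i-b_i$ we have $s(b)+s(c)=m+2\sum d_i$. Call $(p,e)=(b_{i-1}+e_{i-2},\,e_{i-1})$ the state before step $i$. The next state is $(b_i+e,\,e_i)$, and
$$3d_i=c_i-1-b_i+p .$$
So $d_i\ge-1$, and $d_i=-1$ requires $p=0$ and $b_i=2$.

Call a state \emph{high} if $p\ge2$ and $e\ge1$. A step with $d=-1$ leads from a state that is not high to a high one. A step with $d=0$ from a high state has $b\ge1$, so it ends in a high state. Hence a step with $d>0$ separates any two successive steps with $d=-1$, and $\sum d_i\ge0$.

Suppose that $\sum d_i=0$. We claim that only the states $O=(0,0)$, $X=(1,1)$, $Y=(1,0)$ and $Z=(2,1)$ occur. Assume first that all $d_i=0$. If the states are high, then all $b_i\ge1$, and $s(b)\le m$ makes every state $Z$. If they are not, then $b_i+b_{i-1}\le1$ throughout, and the states are $O$, $X$ or $Y$.

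Otherwise the nonzero $d_i$ are alternately $-1$ and $1$, and each step with $d=1$ leaves the high states. Such a step has $b=0$ and $e=1$, and it ends in $X$. From $X$, steps with $d=0$ that avoid high states stay within $\{O,X,Y\}$. So the next step with $d=-1$ goes from $O$ to $Z$. From $Z$, the digit $b=2$ would lead to $(3,2)$. After that, steps with $d=0$ would keep $p\ge3$ and $e=2$, and the high states could not be left. This proves the claim.

Thus (\ref{equal}) is the sum over closed walks with the transitions
\begin{gather*}
O\mapsto B\,O-AB^2X-A^2Z,\qquad X\mapsto Y,\\
Y\mapsto O+AB\,X,\qquad Z\mapsto A\,Z-B^2X,
\end{gather*}
where at step $i$ we put $A=x_i$ and $B=ux_i-x_{i+1}$. We pass each power of $x_{i+1}$ on to the next step, and record its exponent as a subscript. Modulo cubes we get
\begin{gather*}
O_0\mapsto s(uO_0-X_2)-O_1-s^2(uX_1+Z),\qquad O_1\mapsto s^2(uO_0-X_2)-sO_1,\\
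X_j\mapsto s^jY,\qquad Y\mapsto O_0+us^2X_0-sX_1,\qquad Z\mapsto sZ-s^2X_0-usX_1-X_2 .
\end{gather*}
The vectors $\st n=O_1$, $\st o=uO_0-X_2$ and $\st p=X_1+Y+uZ$ span an invariant subspace, on which the action is the stated $W$. On the quotient, each step exchanges the span of $Y$ with that of $X_0,X_1,X_2$. Since $m$ is odd, the quotient contributes nothing to the trace.

Finally, take $u=1$ and exchange $\st n$ and $\st p$. Then $W_2+W_1s-W_0s^2$ becomes the negative of the matrix for $u=-1$. So $H_{-1}=-\hat H_1$.
\end{proof}

\section{Multipliers of the Ree--Tits difference sets}

Since $m$ is odd, the equations $v_i=-(w_i+w_{i+1})$ define new coordinates $w_i$ on $V$. Put $t=\sum\ell_i$. We work in $K[z]/(z^m-1)$ and write $y=z^{-1}$. The next formula is proved in the Appendix.

\begin{prop}\label{thetaRT}
The form $\Theta_{H_1}$ is the sum of the $m$ cyclic shifts of
$$\ell_0^2Q_0+\ell_0\ell_1Q_1+\ell_0\ell_2Q_2+t\ell_0Q_3 .$$
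The quadratic forms $Q_a$ in $w$ are given below, where $z^j$ in column $r$ stands for $w_jw_{j+r}$:
$$\begin{array}{c|cccc}
&r=0&r=1&r=2&r=3\\\hline
Q_0&-y+z+z^2&y+z^2&z&1-y\\
Q_1&1+z-z^2&y-1+z&1-z&0\\
Q_2&-1-z^2&1+z&1&0\\
Q_3&-y^2+y-1-z+z^2&-y^2-1+z-z^2&y^2+y-1+z&y-1
\end{array}$$
\end{prop}

At $z=1$ the rows satisfy $Q_0=Q_2=-Q_3$. So $\tau$ has rank at most $2$ for $H_1$. By Lemma \ref{four}, the same holds for $H_{-1}$.

\begin{lemma}\label{axes}
For $H_1$ and $\ell\ne0$ we have $\dim Z(\ell)\le m-7$. Equality holds exactly when $\ell$ is a multiple of some $x_i-x_{i+1}$.
\end{lemma}

\begin{proof}
Let $\ell'\neq0$ have coordinate sum $t'$. Put
$$p_r(i)=\ell_i\ell'_{i+r}+\ell_{i+r}\ell'_i\quad(r=0,1,2),\qquad p_3(i)=t\ell'_i+t'\ell_i ,$$
and identify the sequence $p_r$ with $\sum_ip_r(i)z^i$. Then $\ell'\in Z(\ell)$ means that $\sum p_rQ_r=0$ in all four columns.

The last column says that $\gamma=p_0-p_3$ is a constant sequence. As $Q_0=Q_2$ at $z=1$, the condition becomes $p_3(Q_0+Q_3)+p_1Q_1+(p_2+\gamma)Q_2=0$. Column $2$ gives
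$$p_2+\gamma=(z-1)p_1-(y^2+y-1-z)p_3 .$$
Substituting this in columns $0$ and $1$, we obtain
$$(1+z)^3\bigl((y-1)p_3-p_1\bigr)=0,\qquad(y+1+z+z^2)p_1+(y^2-y-1+z^2)p_3=0 .$$
Since $1+z$ is a unit, $p_1=(y-1)p_3$ and $(y-1)^2p_3=0$. Hence $p_1$ and $p_2$ are constant. If $p_1=0$, then $p_0$ and $p_3$ are constant too.

Suppose that $p_1=0$. If $p_0\ne0$, then $\ell_{i+1}^2=-\ell_i^2\neq0$ for all $i$, which is impossible for odd $m$. So the supports of $\ell$ and $\ell'$ are disjoint, and they are nowhere adjacent because $p_1=0$. Some index therefore lies in neither support, and this forces $p_2=p_3=0$. Thus the supports are at distance at least $3$, and $t=t'=0$. Conversely, these conditions imply $\ell'\in Z(\ell)$.

If some $\ell'\in Z(\ell)$ has $p_1\ne0$, then $\ell$ has no two consecutive zero coordinates. By the previous paragraph, $\ell'\mapsto p_1$ is then injective on $Z(\ell)$, so $\dim Z(\ell)=1<m-7$. Otherwise, either $Z(\ell)=0$, or $t=0$ and $\dim Z(\ell)=m-1-n$. Here $n$ counts the indices within distance $2$ of the support of $\ell$. When $t=0$ the support has at least two elements. So $n\ge6$, with equality exactly for two adjacent elements.
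\end{proof}

\begin{thm}\label{RT}
We have $\Aut(H_{\pm1})=\{\pm\phi^j\}$. The forms $N$, $H_1$ and $H_{-1}$ are pairwise inequivalent.
\end{thm}

\begin{proof}
Let $L\in\Gamma$ preserve $\Theta_{H_1}$ in the sense of (\ref{cov}). By Lemma \ref{axes},
$$Lx-(Lx)^\alpha=c\,(x-x^\alpha)^{\alpha^j}$$
for some $c\ne0$ and some $j$. Taking traces shows that multiplication by $c$ preserves the kernel of $\Tr$. So $c=\pm1$. After composing $L$ with some $\pm\phi^k$, we may assume that $Lv=v+\lambda(v)\one$ for a linear form $\lambda$.

Now $L$ fixes $x_{-1}-x_0$ and $x_2-x_3$. Polarizing $\Theta_{H_1}$ at this pair gives a nonzero multiple of
$$Q_2=-(w_0-w_1+w_2)(w_0+w_2).$$
So $Q_2$ and its shifts are fixed by $L$. Since $L$ adds $\lambda$ to each $w_i$, we get $\lambda(\lambda-w_i)=0$ for every $i$. Hence $\lambda=0$, and $\Aut(H_1)=\{\pm\phi^j\}$. If $L\in\Aut(H_{-1})$, then $L^T$ preserves $\Theta_{H_1}$ by Lemma \ref{four}, and the same conclusion follows.

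The group $\Aut(N)$ is larger, so $N$ is equivalent to neither form. For $H_1$, the nonzero $\ell$ with $\dim Z(\ell)\ge m-7$ span only a hyperplane. For $H_{-1}$ they span everything. Indeed, no $Q_a$ contains a product of two $w_j$ at distance greater than $3$. So by Lemma \ref{four}, each $\ell$ with a single nonzero $w$-coordinate has $\dim Z(\ell)\ge m-7$.
\end{proof}

\section{Inequivalence of the five difference sets}

Put $C_a=\cos(a\pi/2)$ and $S_a=\sin(a\pi/2)$. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false, and let $\delta_a=[a=1]$. We describe a monomial in $\ell$ and $v$ by listing its factors in cyclic order. The distance from each occupied index to the next is shown in brackets, so these distances are positive and sum to $m$. For example, $v\,(a)\,\ell v\,(b)\,\ell\,(c)$ stands for $v_0\,\ell_av_a\,\ell_{a+b}$ and its shifts. The next formula is also proved in the Appendix.

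\begin{prop}\label{thetaDY}
Let $f(a,b,d)=(-u)^bu^d\bigl((d+1)S_a-dC_a\bigr)$. The coefficients of $\Theta_{G_u}$ are as follows.
$$\begin{array}{l|l}
\ell^2v^2&1\\
v(a)\ell^2v(b)&(-u)^a+u^b(bS_a+(b+1)C_a)-u[b\text{ odd}]+u\delta_a\\
\ell v^2(a)\ell(b)&u^a-u^bb-uC_a-u\delta_a\\
v^2(a)\ell^2(b)&[a\text{ odd}]+(1+u)\delta_a-u(b-1)[a\le2]\\
\ell v(a)\ell v(b)&0\\
v(a)v(b)\ell^2(c)&-(-u)^a[b\text{ even}]+u^{c+1}\delta_b(1-S_a-(c-1)C_a)\\
v^2(a)\ell(b)\ell(c)&-u^bb\,[a\ge2]-u^c(c-1)[a=2]\\
v(a)\ell v(b)\ell(c)&(-u)^au^b+u^c((c+1)S_a-cC_a)\\
&\qquad+[c\text{ even}]C_b+u[c\text{ odd}](S_b-C_b)\\
v(a)\ell(b)\ell v(c)&u^{b+c}\bigl((-1)^cb+[b\text{ odd}](S_a-C_a)\bigr)\\
v(a)v(b)\ell(c)\ell(d)&(-u)^au^cc-u^{d+1}\delta_b(S_a+(d-1)C_a)+u^{c+1}\delta_a\delta_b\\
v(a)\ell(b)v(c)\ell(d)&f(a,b,d)+f(c,d,b)+\delta_a\delta_c
\end{array}$$
\end{prop}

\subsection{The Ding--Yuan sets and the other three}

\begin{lemma}\label{rank}
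For $G_u$, the matrix $\tau$ has rank at least $3$.
\end{lemma}

\begin{proof}
Let $e$ be the even one and $o$ the odd one of $k$ and $m-k$. Summing the entries of Proposition \ref{thetaDY} gives, for $2\le k\le h$,
\begin{align*}
\tau(0,k)&=(1+u)(1-oe)-uC_e-[e=2],\\
\tau(1,k)&=-(1+u)(1+oe)-o-ue+uS_o+(u-1)[e=2],\\
\tau(2,k)&=(1+u)(1+oe)-uo-e+uC_e+S_o+u[o=3].
\end{align*}
For $u=1$ and $k=1$, the three sums are $-1-S_m$, $1-S_m$ and $-1-S_m$.

Let $u=-1$, and take the columns $k=2,3,4$. The three rows add up to $(0,-1,0)$. The first two entries of column $2$ are $1$ and $2-m+S_m$, and those of column $4$ are $1$ and $2-m-S_m$. So this minor is nonzero.

Let $u=1$. The entries depend only on $m$ modulo $12$, and in each case the following three columns are independent.
$$\begin{array}{c|c|c}
m\bmod12&\text{columns}&\text{entries in rows }0,1,2\\\hline
1&e=2,\ o=3,\ e=4&(0,0,1),\ (0,2,0),\ (1,1,0)\\
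7&e=2,\ o=3,\ e=4&(0,2,0),\ (1,2,2),\ (1,2,1)\\
9&e=2,\ o=3,\ e=4&(1,2,1),\ (0,0,1),\ (0,1,2)\\
3&o=3,\ e=4,\ e=6&(1,0,0),\ (0,2,0),\ (0,2,2)\\
5&o=3,\ e=4,\ e=6&(0,1,2),\ (2,1,1),\ (0,1,1)\\
11&o=1,\ e=2,\ o=3&(0,2,0),\ (2,0,0),\ (1,1,1)
\end{array}$$
\end{proof}

\begin{thm}\label{mixed}
The form $G_u$ is not equivalent to $N$, $H_1$ or $H_{-1}$.
\end{thm}

\begin{proof}
Suppose that $G_u=\pm G\circ L$, where $G$ is one of these forms. Then $L\phi L^{-1}$ is an element of order $m$ in $\Aut(G)$. If $G=H_{\pm1}$, it generates $\langle\phi\rangle$ by Theorem \ref{RT}. If $G=N$, we may compose $L$ with a multiplication so that $L1=1$. Then $L\phi L^{-1}$ is a map $x\mapsto cx^{3^j}$ fixing $1$, and again it generates $\langle\phi\rangle$. So the two matrices $\tau$ have the same rank. This contradicts Lemma \ref{rank}, since the rank for $G$ is at most $2$.
\end{proof}

\subsection{The two Ding--Yuan sets for $m\ge19$}

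No word of $G_u$ contains a $2$ followed by two nonzero letters. Therefore
\begin{equation}\label{ann}
\partial_0^2\partial_1\partial_2G_u=0 .
\end{equation}
We shall use this relation to recover the coordinates. Let $\mathcal D$ be the span of the partial derivatives of $G_u$ of all orders.

\begin{lemma}\label{deriv}
If $j+8\le a\le b\le j+m-8$, then $x_j^2x_ax_b\in\mathcal D$.
\end{lemma}

\begin{proof}
Cut the cycle of indices into arcs $[k,l]$, each with at least four elements, and apply $\partial_k^2\partial_{k+1}$ for every arc. In each surviving word, a block $2201^r0$ begins at the start of every arc. So, up to sign, we obtain the product over the arcs of
$$x_{k+1}\,G[k+3,l].$$
Here $G[i,l]$ is the weighted sum of the words on $[i,l]$ that consist of $1^r0$ followed by complete blocks. The change from $u=1$ to $u=-1$ amounts to replacing $x_i$ by $(-1)^ix_i$ along the arc, so we may take $u=1$. Note that $\partial_iG[i,l]=G[i+1,l]$, $\partial_lG[i,l]=G[i,l-1]$ and $G[i,i]=1$.

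The quartic $G[0,4]$ is the sum of the words
\begin{gather*}
01111,\ 02011,\ 01201,\ 01120,\ 02020,\ 02200,\ 10111,\\
10201,\ 10120,\ 11011,\ 11020,\ 11101,\ 11110 .
\end{gather*}
Write $x_{ij}=x_ix_j$ and $\sigma=x_{33}+x_{34}$. Among its second derivatives are
$$\begin{array}{ll}
\partial_0\partial_1:\ \sigma+x_{23}+x_{24},&\partial_0\partial_2:\ \sigma+x_{13}+x_{14}-x_{24},\\
\partial_0\partial_3:\ x_{12}-x_{13}+x_{14}-x_{23}+x_{24},&\partial_0\partial_4:\ x_{12}+x_{13}+x_{22}+x_{23},\\
\partial_1\partial_4:\ x_{02}+x_{03}-x_{13}+x_{22}+x_{23},&\partial_2\partial_4:\ x_{01}-x_{02}+x_{03}-x_{12}+x_{13},\\
\partial_3\partial_4:\ x_{01}+x_{02}+x_{11}+x_{12},&-\partial_1^2:\ \sigma+x_{22},\\
-\partial_2^2:\ x_{04}+x_{11}+x_{14},&\partial_1\partial_2:\ \sigma+x_{03}+x_{04}+x_{12}-x_{24}.
\end{array}$$
Modulo these ten quadrics,
$$x_{13}=x_{03}=-x_{12}=-x_{14}=x_{11},\qquad x_{02}=x_{04}=0,\qquad x_{23}=x_{24}=-x_{22}.$$
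The derivative $\partial_1\partial_3G[0,4]=x_{02}-x_{03}+x_{04}+x_{13}-x_{14}-x_{23}+x_{24}$ thus reduces to $x_{11}$. So $x_{11},x_{12},x_{13},x_{14}$ lie in the span of the second derivatives.

Now start one arc at $j-4$; it supplies the factor $x_j^2$. If $b\le a+3$, start a second arc at $a-4$, which supplies $x_ax_b$. Otherwise start arcs at $a-1$ and $b-1$, and use their factors $x_{k+1}$. The hypothesis makes all these arcs long enough.
\end{proof}

\begin{thm}\label{large}
Let $m\ge19$. If $G_{u'}=\pm G_u\circ L$ with $L\in\Gamma$, then $u=u'$ and $L=\pm\phi^j$.
\end{thm}

\begin{proof}
Let $\xi,\eta,\zeta$ be columns $0,1,2$ of $L$. By (\ref{conj}), $\eta_k=\xi_{k-1}^3$ and $\zeta_k=\eta_{k-1}^3$. By (\ref{ann}), the operator $\partial_\xi^2\partial_\eta\partial_\zeta$ annihilates $\mathcal D$.

Let $I$ be the support of $\xi$, and let $j\in I$. Since $\partial_\xi^3=0$, the operator is unchanged if we replace $\eta$ and $\zeta$ by
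$$\eta'=\eta-(\eta_j/\xi_j)\xi,\qquad\zeta'=\zeta-(\zeta_j/\xi_j)\xi .$$
So the coefficient of $\partial_j^2$ in it is $\xi_j^2\partial_{\eta'}\partial_{\zeta'}$. By Lemma \ref{deriv}, this product has no term $\partial_a\partial_b$ with $a,b\in[j+8,j+m-8]$. Hence $\eta'$ or $\zeta'$ vanishes on that interval. If $\eta=c\xi$ there, then $\zeta=c^4\xi$ on all of it but the first index. In either case there is a constant $c_j$ with
\begin{equation}\label{prop}
\zeta_k=c_j\xi_k\qquad(j+9\le k\le j+m-8).
\end{equation}

If $I$ contained every index, the intervals for $j$ and $j+1$ would overlap, and all $c_j$ would be equal. Then $\zeta$ would be a multiple of $\xi$, which is false. So $I$ has an \emph{end}, meaning an element $r$ with $r+2\notin I$. For any end $r$ we have $\zeta_{r+2}\ne0=\xi_{r+2}$, so (\ref{prop}) gives $I\subset[r-6,r+9]$.

Let $r'$ be the last element of $I$ in this interval. It is also an end, so $r\in[r'-6,r'+9]$ modulo $m$. As $m\ge19$, this forces $r'\le r+6$. Thus $I\subset[r-6,r+6]$ for every end $r$. We apply this to both $r$ and $r'$. Then $I$ lies in $[r'-12,r']$, and also in $[r'-6,r'+6]$ modulo $m$. Hence $I\subset[r'-6,r']$.

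So $L=\sum a_k\phi^k$, where $k$ runs over seven consecutive integers. By symmetry the same holds for $L^{-1}$. The exponents in the product $LL^{-1}$ then range over at most $13<m$ consecutive integers, and the highest and lowest terms cannot cancel. Therefore $L$ has only one term. After composing with a power of $\phi$, we may assume that $Lx=cx$.

The words $11\cdots1$, $201\cdots1$ and $20201\cdots1$ have coefficients $u$, $u$ and $1$ in $G_u$. Comparing the first two gives $c^2=1$, so $G_{u'}=\pm G_u$. Comparing the first and third then gives $u=u'$.
\end{proof}

\subsection{The two Ding--Yuan sets for $9\le m\le17$}

\begin{lemma}\label{pointed}
Let $9\le m\le17$. If $G_1$ and $G_{-1}$ are equivalent, then they are equivalent by a map $L$ with $L\one=\pm\one$ and $\Tr\circ L=\pm\Tr$.
\end{lemma}

\begin{proof}
Suppose first that $m$ is a power of a prime $p$. In each group $\Aut(G_u)$, choose a Sylow $p$-subgroup containing $\phi$. By Sylow's theorem, we may choose $L$ to conjugate one of these to the other. The number of one-dimensional $\Ff_3$-subspaces of $\Ff_q$ is $(q-1)/2\equiv1\pmod p$. So each Sylow subgroup fixes such a subspace, and this must be $\Ff_3$, the only one fixed by $\phi$. In the same way, $\Ff_3\Tr$ is its only fixed line of linear forms. Hence $L$ preserves both.

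Now let $m=15$, and choose Sylow $5$-subgroups containing $\phi^3$. The fixed space of each lies in $\Ff_{27}$. Counting modulo $5$ shows that its dimension is congruent to $15$ modulo $4$, so it equals $\Ff_{27}$. Dually, the fixed linear forms are the $\Tr(cx)$ with $c\in\Ff_{27}$. We may therefore assume that $L$ preserves these two three-dimensional spaces. In their joint stabilizer in $\Aut(G_u)$, choose a Sylow $3$-subgroup containing $\phi^5$. It fixes a line in each space, and these lines are fixed by both $\phi^3$ and $\phi^5$. We finish as before.
\end{proof}

\begin{thm}\label{small}
For $9\le m\le17$, the forms $G_1$ and $G_{-1}$ are inequivalent.
\end{thm}

\begin{proof}
Write
$$\Theta_{G_u}(\ell,\one)=\sum_i\sum_{k=0}^hB_k\ell_i\ell_{i+k},\qquad\Theta_{G_u}(\Tr,v)=\sum_i\sum_{k=0}^hB'_kv_iv_{i+k}.$$
The Gram matrices of these two forms are symmetric circulants. The first has entries $B_0$ on the diagonal and $-B_k$ at distance $k\geq1$, and the second is formed likewise. Let $M_u$ be their product. Then $M_u\one=\Sigma^2\one$, where $\Sigma=\sum B_k=\sum B'_k$. By (\ref{cov}), a map $L$ as in Lemma \ref{pointed} would conjugate $M_1$ to $M_{-1}$, and would preserve $\Sigma^2$.

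Summing Proposition \ref{thetaDY} over the positions of the two $v$'s, or of the two $\ell$'s, gives the following values modulo $3$.
$$\begin{array}{r|r|l|l|c}
m&u&B_0B_1\cdots B_h&B'_0B'_1\cdots B'_h&\Sigma\\\hline
9&1&12110&21200&2\\
&-1&22002&00012&0\\\hline
11&1&202020&221202&0\\
&-1&100202&212222&2\\\hline
13&1&2201210&1210010&2\\
&-1&2102102&0110102&2\\\hline
15&1&00101122&11102011&1\\
&-1&00111211&22011001&1\\\hline
17&1&022112200&210121201&1\\
&-1&022112110&022201012&1
\end{array}$$
For $m=9$ and $m=11$, the values of $\Sigma^2$ differ.

For $m=13$, the first rows of $M_1$ and $M_{-1}$ begin with $0211001$ and $0102020$. So $\tr M_1^2=2$ and $\tr M_{-1}^2=0$.

For $m=15$, regard the circulants as polynomials in $z$ and reduce them modulo $z^5-1$. Then $M_1$ becomes $1-z+z^2+z^3-z^4$, and $M_{-1}$ becomes $1$. As $z^{15}-1=(z^5-1)^3$, the matrix $M_{-1}$ is unipotent and $M_1$ is not.

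For $m=17$, we have $\tr M_1=2$ and $\tr M_{-1}=1$.
\end{proof}

Theorem \ref{main} now follows from Theorems \ref{RT}, \ref{mixed}, \ref{large} and \ref{small}.

\section{Designs and difference sets with twin prime power parameters}

Inequivalent difference sets can have isomorphic designs. A standard Sylow argument (cf.\ Babai \cite{Ba}) excludes this here.

\begin{cor}
Let $D=RT(\pm1)$ with $m\ge9$, or $D=DY(\pm1)$ with $m\ge19$. Any difference set in $(\Ff_q,+)$ whose design is isomorphic to that of $D$ is equivalent to $D$. In particular, the five symmetric designs are pairwise nonisomorphic for $m\ge19$.
\end{cor}

\begin{proof}
Let $\mathcal A$ be the automorphism group of the design of $D$, and let $T$ be the translation group. By Theorem \ref{main}, the normalizer of $T$ in $\mathcal A$ is $T\langle\phi\rangle$. Let $S$ be the Sylow $3$-subgroup of this normalizer.

We claim that $T$ is the only elementary abelian subgroup of order $q$ in $S$. Any other would meet $T$ in a subgroup of order $q/3$ centralized by $\phi^{m/3}$. But $\phi^{m/3}$ fixes only $3^{m/3}$ elements.

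So the normalizer of $S$ normalizes $T$, and hence $S$ is a Sylow subgroup of $\mathcal A$. All elementary abelian subgroups of order $q$ in $\mathcal A$ are therefore conjugate to $T$. An isomorphism of the two designs can thus be chosen to normalize $T$, and it is then an affine map.
\end{proof}

When $q+2$ is a prime power, \cite[Theorems 5.2 and 5.4]{DWX} turn inequivalent skew Hadamard difference sets in $\Ff_q$ into inequivalent difference sets in $\Ff_q\times\Ff_{q+2}$. So Theorem \ref{main} has the following consequence.

\begin{cor}
If $m\ge9$ is odd and $3^m+2$ is a prime power, then $(\Ff_{3^m},+)\times(\Ff_{3^m+2},+)$ contains at least five inequivalent difference sets with twin prime power parameters.
\end{cor}

\section{Appendix}

Here we prove Propositions \ref{thetaRT} and \ref{thetaDY}. The part of degree $2$ in $v$ of $G(x+v)G(x-v)$ is $G\partial_v^2G-(\partial_vG)^2$. The part of degree $2$ in $\ell$ of $\prod(1+\ell_ix_i-\ell_i^2x_i^2)$ is $-\ell^2$. Hence, for $G=\langle W\rangle$, the form $\Theta_G$ is the part of bidegree $(2,2)$ of
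$$\tr\prod_i\sum_{j,k}\ell_i^jv_i^kE_{jk},$$
where $E_{jk}$ is the coefficient of $s^2\ell^jv^k$ in $(1+\ell s-\ell^2s^2)\,W(s+v)\otimes W(s-v)$. With $W_{jk}=W_j\otimes W_k$ and $E=E_{00}$, these matrices are
$$\begin{array}{lll}
E=W_{02}+W_{11}+W_{20},&E_{10}=W_{01}+W_{10},&E_{20}=-W_{00},\\
E_{01}=W_{21}-W_{12},&E_{11}=W_{02}-W_{20},&E_{21}=W_{01}-W_{10},\\
E_{02}=W_{22},&E_{12}=-W_{12}-W_{21},&E_{22}=-E-W_{11}.
\end{array}$$
For distinct states we write $\st{xx}=\st x\otimes\st x$, $\st{xy}=\st x\otimes\st y+\st y\otimes\st x$ and $\st{x{\wedge}y}=\st x\otimes\st y-\st y\otimes\st x$.

\medskip\noindent{\bf Proof of Proposition \ref{thetaRT}.}
Put $S_+=\st{po}$, $S_-=\st{on}$, $A_+=\st{p{\wedge}o}$, $A_0=\st{p{\wedge}n}$, $A_-=\st{o{\wedge}n}$ and $U=\st{oo}+\st{pn}$. The matrices act as follows.
{\small$$\begin{array}{c|cccccccc}
&E&E_{10}&E_{01}&E_{20}&E_{02}&E_{11}&E_{21}&E_{12}\\\hline
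\st{pp}&\st{pp}&S_+&0&-\st{oo}&0&0&-A_+&0\\
A_+&-A_+&-A_0&-\st{pp}&A_-&0&-S_+&U+\st{oo}&0\\
A_0&-A_0&-A_-&-S_+&0&0&-\st{oo}&-S_-&-A_+\\
S_-&S_-&-\st{nn}&A_0&0&-S_+&A_-&0&-U-\st{oo}\\
\st{nn}&\st{nn}&0&-A_-&0&\st{oo}&0&0&S_-\\\hline
S_+&0&-U&0&S_-&0&A_+&A_0&-\st{pp}\\
A_-&0&0&U&0&-A_+&-S_-&-\st{nn}&-A_0\\
\st{oo}&U&-S_-&-A_+&-\st{nn}&\st{pp}&-A_0&A_-&S_+\\
U&0&S_-&A_+&-\st{nn}&\st{pp}&-A_0&0&0
\end{array}$$}%
On the first five vectors, $E_{22}$ is diagonal with entries $1,0,-1,0,1$. On the last four, $E^2=0$. A closed walk of bidegree $(2,2)$ has at most four steps other than $E$, and $m\ge9$. So it meets one of the first five vectors. It therefore consists of excursions between these five, separated by steps $E$.

There is no excursion of degree $2$. Those of degree $1$ are $A_+\to\st{pp}$ and $S_-\to A_0$, carrying a $v$, and $A_+\to A_0$ and $S_-\to\st{nn}$, carrying an $\ell$. No two of them can follow each other. So a closed walk has either a single excursion, or one of degree $3$ and one of degree $1$.

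Up to cyclic shifts, the walks with a single excursion give
\begin{align*}
&\ell_0^2(v_0^2-v_2^2+v_1v_2+v_0v_2-v_{-1}v_0+v_{-1}^2+v_{-2}v_{-1}-v_{-2}^2)\\
&+\ell_0\ell_1(v_1^2-v_2^2-v_0v_1+v_0v_2-v_{-1}v_1+v_{-1}^2)+\ell_0\ell_2(v_1v_2+v_0v_2+v_0v_1-v_0^2).
\end{align*}
Put $\sigma_r=\sum_{k=r}^{m-1}(-1)^kv_k$ and $t_r=\sum_{k=r}^{m-1}\ell_k$, so that $\sigma_0=w_0$ and $t_0=t$. We group the other walks by the length $r$ of the excursion of degree $3$. They give
\begin{align*}
&\sigma_1\ell_0^2v_0+\sigma_2(\ell_0\ell_1v_0-\ell_0^2v_1-\ell_1^2v_0)\\
&+\sigma_3(\ell_1\ell_2v_0-\ell_0\ell_1v_2-\ell_0^2v_2-\ell_0\ell_2v_1-\ell_0\ell_2v_0)\\
&+t_1\ell_0v_0^2+t_2(\ell_1v_0^2-\ell_0v_1^2-\ell_0v_0v_1)\\
&+t_3(\ell_1v_0v_2-\ell_0v_1v_2-\ell_0v_0v_2+\ell_2v_0v_1-\ell_2v_0^2).
\end{align*}
Shift each term so that its first $\ell$, other than a factor $t$, has index $0$. Collecting terms, we find
\begin{align*}
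Q_0&=w_0(v_{-1}+v_0-v_1-v_2)-v_0^2+v_1v_2+v_{-1}v_0-v_{-1}^2-v_0v_1-v_{-1}v_1,\\
Q_1&=w_0(v_0-v_2-v_{-1})+v_0^2+v_0v_1-v_0v_2-v_1^2,\\
Q_2&=(v_0+v_1)(v_0-v_1-w_0),\\
Q_3&=v_0^2-v_1^2-v_0v_1+v_{-1}^2-v_1v_2+v_{-1}v_1-v_0v_2+v_{-2}v_{-1}-v_{-2}^2 .
\end{align*}
The substitution $v_i=-(w_i+w_{i+1})$ now gives the stated table.\qed

\medskip\noindent{\bf Proof of Proposition \ref{thetaDY}.}
Give $\st o,\st a,\st b,\st c$ the heights $0,1,1,2$, and add heights in tensor products. We compute with $u=1$. For general $u$, a stretch of length $a$ spent at odd height acquires the factor $u^a$.

The matrix $E$ fixes $\st{oo}$, $\st{ob}$ and $\st{aa}$, and it annihilates $\st{ac}$, $\st{a{\wedge}c}$ and $\st{cc}$. It maps
$$\st{bb},\st{ab}\mapsto\st{oc},\qquad\st{oc}\mapsto\st{ab},\qquad\st{bc}\mapsto\st{ac},\qquad\st{b{\wedge}c}\mapsto-\st{a{\wedge}c}.$$
On the remaining basis vectors, $E^{a-1}$ acts by
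\begin{gather*}
\st{oa}\mapsto\st{oa}+(a-1)\st{ob},\qquad\st{o{\wedge}b}\mapsto(-1)^{a-1}\st{o{\wedge}b},\qquad\st{o{\wedge}a}\mapsto\st{o{\wedge}a}-[a\text{ even}]\,\st{o{\wedge}b},\\
\st{a{\wedge}b}\mapsto S_a\,\st{a{\wedge}b}-C_a\,\st{o{\wedge}c},\qquad\st{o{\wedge}c}\mapsto C_a\,\st{a{\wedge}b}+S_a\,\st{o{\wedge}c}.
\end{gather*}
The nonzero images under the other matrices are
{\small\begin{align*}
E_{10}:\ &\st{ob},\st{oa}\mapsto-\st{oo};\ \ \st{aa},\st{ab},\st{oc}\mapsto\st{oa};\ \ \st{a{\wedge}b}\mapsto-\st{o{\wedge}a};\ \ \st{o{\wedge}c}\mapsto\st{o{\wedge}a};\ \ \st{ac}\mapsto-\st{aa};\\
E_{01}:\ &\st{oo}\mapsto-\st{o{\wedge}b};\ \ \st{ob}\mapsto-\st{o{\wedge}c};\ \ \st{oa}\mapsto-\st{a{\wedge}b};\ \ \st{o{\wedge}b}\mapsto-\st{oc};\ \ \st{o{\wedge}a}\mapsto\st{ab};\\
&\st{ab}\mapsto-\st{a{\wedge}c};\ \ \st{a{\wedge}b}\mapsto-\st{ac};\\
E_{20}:\ &\st{bb},\st{aa}\mapsto-\st{oo};\ \ \st{ab}\mapsto\st{oo};\ \ \st{bc},\st{ac}\mapsto-\st{oa};\ \ \st{b{\wedge}c},\st{a{\wedge}c}\mapsto-\st{o{\wedge}a};\ \ \st{cc}\mapsto-\st{aa};\\
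E_{02}:\ &\st{oo}\mapsto\st{bb};\ \ \st{ob}\mapsto\st{bc};\ \ \st{o{\wedge}b}\mapsto\st{b{\wedge}c};\ \ \st{bb}\mapsto\st{cc};\\
E_{11}:\ &\st{ob},\st{oa}\mapsto\st{o{\wedge}b};\ \ \st{o{\wedge}b},\st{o{\wedge}a}\mapsto-\st{ob};\ \ \st{bb},\st{ab}\mapsto\st{o{\wedge}c};\ \ \st{oc}\mapsto\st{a{\wedge}b};\\
&\st{a{\wedge}b}\mapsto\st{oc};\ \ \st{o{\wedge}c}\mapsto-\st{ab};\ \ \st{bc}\mapsto\st{a{\wedge}c};\ \ \st{b{\wedge}c}\mapsto-\st{ac};\\
E_{21}:\ &\st{o{\wedge}b},\st{o{\wedge}a}\mapsto\st{oo};\ \ \st{aa},\st{ab}\mapsto\st{o{\wedge}a};\ \ \st{oc}\mapsto-\st{o{\wedge}a};\ \ \st{a{\wedge}b},\st{o{\wedge}c}\mapsto-\st{oa};\ \ \st{a{\wedge}c}\mapsto\st{aa};\\
E_{12}:\ &\st{oo}\mapsto-\st{ob};\ \ \st{ob}\mapsto-\st{oc};\ \ \st{oa}\mapsto-\st{ab};\ \ \st{ab}\mapsto-\st{ac};\\
&\st{o{\wedge}b}\mapsto-\st{o{\wedge}c};\ \ \st{o{\wedge}a}\mapsto\st{a{\wedge}b};\ \ \st{a{\wedge}b}\mapsto-\st{a{\wedge}c}.
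\end{align*}}%
Each coefficient of $\Theta_{\langle W\rangle}$ is the trace of a product of these matrices and powers of $E$.

For example, $v(a)v(b)\ell(c)\ell(d)$ corresponds to $E_{01}E^{a-1}E_{01}E^{b-1}E_{10}E^{c-1}E_{10}E^{d-1}$, applied from left to right. The walk through $\st{oo}$ is
$$\st{oo}\mapsto(-1)^a\st{o{\wedge}b}\mapsto-(-1)^a(\st{oc}\text{ or }\st{ab})\mapsto-(-1)^a\bigl(\st{oa}+(c-1)\st{ob}\bigr)\mapsto(-1)^ac\,\st{oo}.$$
Its stretches at odd height have lengths $a$ and $c$, so it gives $(-u)^au^cc$. The only other closed walks pass through $\st{ac}$, $\st{aa}$ and $\st{oa}$. They require $b=1$, and they give $-u^{d+1}(S_a+(d-1)C_a)$.

The other rows are read off in the same way. The closed walks pass through $\st{oo}$, $\st{oa}$ or $\st{o{\wedge}a}$, except in the first row and in the row $\ell v(a)\ell v(b)$. In the latter row the contributions at height $1$ add up to $u((-1)^a+(-1)^b)=0$, and those at height $2$ vanish because $a+b$ is odd.

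It remains to account for the term $-N$ in $G_u$. The two cross terms pair $N$ with a word of $\langle W\rangle$, and together they have multiplicity $-2=1$.
\begin{itemize}
\item A single block $20$ gives the last term $\pm u\delta_a$ in the second and third rows.
\item A block $2201^k0$ gives $u^{c+1}\delta_a\delta_b$.
\item Two blocks $20$ give $\delta_a\delta_c$.
\end{itemize}
Finally, including $-N$, the trace of $E^m$ is $1$. The trace of $W_{11}E^{m-1}$ is $(1+u)^2-2(1+u)+1=1$. So the coefficient of $\ell_0^2v_0^2$ is $-1-1=1$.\qed

\end{document}
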